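\documentclass[pre,aps,amsmath,amssymb,twocolumn]{revtex4-1}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\fin}{\hfill$\square$}

\begin{document}

\title{Replica Exchange Monte Carlo with Cluster Dilations applied to Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A replica exchange scheme for hard spheres (HS) is studied in which each ensemble has a fixed density and swaps dilate the arrangement of rigid clusters of nearly touching spheres. For $N$ spheres and any density interval below close packing, $O(\sqrt N)$ replicas are proved to give swap acceptance rates of at least $1/2$, whether or not the interval contains a phase transition. A round trip then costs $O(N(1+\tau))$ sweeps, where $\tau$ is an autocorrelation time of the fixed-volume moves. In contrast, the usual extension in pressure, with affine volume moves, is proved to need at least of order $N^2$ volume trials per round trip. This holds for every ladder and every swap rule, even with perfect sampling at fixed volume. The new scheme also gives the equation of state in a single run. All results are analytical.
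\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

Replica exchange Monte Carlo (REMC) \cite{Geyer,Hukushima} runs copies of a system at neighboring thermodynamic states and lets them trade places. A configuration trapped at one end of the ladder can then travel to the other end, lose its memory, and return. The work spent per round trip is a standard measure of efficiency. For $N$ particles with extensive fluctuations, about $\sqrt N$ replicas are needed. If each replica is assumed to decorrelate between swaps, a round trip costs of order $N$ sweeps, also with non-reversible swaps \cite{Okabe,Syed}.

Temperature does not affect the structure of hard spheres (HS). Odriozola \cite{Odriozola09} therefore extended the ensemble in pressure, and obtained the equation of state and the freezing transition from a single run, for $N=32$ and $108$. The scheme was later applied to mixtures and ellipsoids \cite{Odriozola11,Odriozola12}. It changes the density by rescaling all positions affinely, so each compression is limited by the closest pair. For the same reason, the number of steps in population annealing of HS grows linearly with $N$ \cite{Callaham}.

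Better volume moves are known for single isobaric simulations. Schultz and Kofke \cite{Schultz} rescale positions relative to lattice sites, which requires a crystal. Almarza \cite{Almarza} bonds close pairs at random and rescales only the positions of the resulting clusters. He found numerically that the efficiency does not degrade with system size. No proof of this behavior seems to be available. The rigorous guarantees of efficient HS sampling, from Ref.~\cite{Kannan} to the recent Ref.~\cite{Goebel}, require a low enough density or activity.

Here Almarza's move is turned into a swap between ensembles of fixed density. The random bonds go back to Ref.~\cite{SW}, and transforming configurations during a swap is also a known idea \cite{Ballard,Tawn}. The contribution of this work is a pair of bounds that hold at all densities below close packing: $O(\sqrt N)$ replicas suffice for the new scheme, even across a phase transition, and affine schemes cannot do better than $N^2$ volume trials per round trip. Sec.~\ref{method} defines the algorithms, Sec.~\ref{results} gives the bounds, and Sec.~\ref{conclusions} discusses their limits. The longer proofs are in the appendix.

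\section{Numerical Method}\label{method}

Consider $N\ge2$ spheres of unit diameter in a periodic cubic box of side $L=e^t$. The volume is $V=L^3$ and the packing fraction is $\phi=\pi N/(6V)$. Let $N!\,Q_N(V)$ be the volume of the set of non-overlapping configurations. Fix $0<\phi_-<\phi_+<\pi/\sqrt{18}$. The corresponding values of $t$ fill an interval $[t_{\min},t_{\max}]$ of length $\delta=\frac13\ln(\phi_+/\phi_-)$.

A replica is followed through the swaps. It makes a \emph{round trip} when it goes from $\phi\le\phi_-$ to $\phi\ge\phi_+$ and back. The \emph{cost} of a round trip is the work per unit time divided by the stationary rate of round trips, both summed over all replicas. A sweep is $N$ single-sphere trials. Trials are triggered by Poisson clocks, which amounts to choosing them at random, as in Ref.~\cite{Odriozola09}.

An \emph{affine scheme} is a stationary Markov process of replicas, possibly with auxiliary variables, that has three properties.
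\begin{enumerate}
\item[(a)] Given the volume of a replica and the ensemble it occupies, its configuration is uniform on the non-overlapping set.
\item[(b)] Volume trials occur at rates that depend only on the ensemble. Each changes the volume of one replica at fixed scaled coordinates and obeys detailed balance.
\item[(c)] The remaining moves preserve the stationary law and the volume of every replica.
\end{enumerate}
The scheme of Ref.~\cite{Odriozola09} is affine and makes one volume trial per sweep. Property (c) also allows event chains, molecular dynamics, and non-reversible swap rules.

The proposed scheme uses $n_r$ canonical ensembles, at $t_{\max}=t_1>\dots>t_{n_r}=t_{\min}$. Each evolves by reversible fixed-volume moves, at one sweep per unit time. Each adjacent pair attempts a swap at rate one. There are no volume trials.

To define the swap, choose a range $0<a\le1$, put $\kappa=\pi/(2a)$, and let
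\begin{equation}\label{w}
w(r)=\begin{cases}0,&r\le1,\\ \sin^2[\kappa(r-1)],&1<r<1+a,\\ 1,&r\ge1+a.\end{cases}
\end{equation}
In both replicas, every pair at distance $r$ is bonded independently with probability $1-w(r)$. The bond graph $G$ splits into $n_c$ clusters. The \emph{root} of a cluster is its sphere of lowest label. The \emph{depth} $d_i$ of sphere $i$ is its graph distance to its root. The graph is \emph{good} if all depths are below $\ell_0=\lfloor e^{t_{\min}}/4\rfloor$. The swap is rejected unless both graphs are good.

For a good graph, write the position of sphere $i$ in cluster $C$ as
\begin{equation}\label{coord}
x_i=e^t s_C+\xi_i .
\end{equation}
Here $s_C$ is the scaled position of the root, on the unit torus, and $\xi_i$ is the sum of the bond vectors along a shortest path from the root.

Since $|\xi_i|\le2(\ell_0-1)$, two spheres of one cluster satisfy $|\xi_i-\xi_j|\le L-4$. Every other periodic image of their separation thus has length at least $4$. Hence clusters do not wrap around the box, the bond vectors equal $\xi_i-\xi_j$, and $w(r_{ij})=w(|\xi_i-\xi_j|)$ within a cluster, for all $t\ge t_{\min}$.

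Let $Y$ be the set of all $y=(G,s,\xi)$ with $G$ good, $\xi=0$ at the roots, and $1\le|\xi_i-\xi_j|<1+a$ on the bonds. This set does not depend on $t$. The map $y\mapsto(x,G)$ is one-to-one, with Jacobian $e^{3tn_c}$. Therefore $y$ has weight
\begin{equation}\label{W}
W_t(y)=e^{3tn_c}\!\prod_{ij\in G}\![1-w(|\xi_i-\xi_j|)]\prod_{ij\notin G}\!w(r_{ij}),
\end{equation}
where $r_{ij}$ is computed from Eq.~(\ref{coord}). The weight vanishes if two spheres overlap. Its integral is
\begin{equation}\label{Z}
Z(t)=\int_Y W_t=N!\,Q_N(e^{3t})\,g(t),
\end{equation}
where $g(t)$ is the probability of a good graph.

The states $y$ at $t$ and $y'$ at $t'$ are exchanged with probability
\begin{equation}\label{acc}
P_{acc}=\min\left(1,\frac{W_t(y')\,W_{t'}(y)}{W_t(y)\,W_{t'}(y')}\right),
\end{equation}
and the bonds are then erased. This is a Metropolis step for the joint law of positions and bonds. It thus obeys detailed balance, and every ensemble is exactly a HS ensemble. With cell lists a swap takes $O(N)$ operations. It is counted as two sweeps.

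The quantity to be measured is $S=\partial_t\ln W_t$, that is,
\begin{equation}\label{S}
S=3n_c+2\kappa\sum_{e}\cot[\kappa(r_e-1)]\,\dot r_e .
\end{equation}
The sum runs over the pairs $e=ij$ that lie in different clusters and have $r_e<1+a$. If $R$ is their separation vector, then $\dot r_e=R\cdot(R-\xi_i+\xi_j)/r_e$. The variance of $S$ under the density $p_t=W_t/Z(t)$ is denoted by $I(t)$.

\section{Results}\label{results}

One published result is needed \cite{Ruelle,Fisher}. If $V\to\infty$ and $n/V\to\rho$, with $0\le\rho<\sqrt2$, then $V^{-1}\ln Q_n(V)$ tends to a finite concave function $f(\rho)$. Let $-\mu$ be the left derivative of $f$ at $\rho_+=6\phi_+/\pi$, so that $e^\mu$ is the activity at the highest density. Put $z=\max(1,2e^\mu)$.

\begin{theorem}\label{ladder}
Take $a=1/(60z)$. For all sufficiently large $N$ there is a ladder from $\phi_-$ to $\phi_+$ with
\begin{equation}\label{nr}
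n_r\le2+7\kappa\sqrt{N\delta(1+\delta)}
\end{equation}
in which every swap acceptance rate is at least $1/2$.
\end{theorem}

Nothing is assumed about the phase diagram or the decay of correlations. The proof rests on two lemmas. A \emph{contact path} $\gamma$ is an unoriented self-avoiding chain of spheres whose $|\gamma|$ consecutive distances are all below $1+a$. Define the canonical average
\begin{equation}
\chi(t)=\frac1N\Big\langle\sum_\gamma|\gamma|^3\Big\rangle .
\end{equation}

\begin{lemma}\label{paths}
For $a=1/(60z)$, large $N$, and all $t\ge t_{\min}$, the mean number of contact paths with $\ell\ge1$ edges is at most $\frac12N4^{-\ell}$.
\end{lemma}

\begin{lemma}\label{fisher}
For any $a\le1$ and large $N$, $Z'$ is Lipschitz on $[t_{\min},t_{\max}]$. Wherever $g>0$, $(\ln Z)'=\av S$ and
\begin{align}
|(\ln Z)'|&\le3N+2\kappa N\chi/g,\label{first}\\
I&\le(\ln Z)''+10\kappa^2N\chi/g\quad\text{a.e.}\label{second}
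\end{align}
\end{lemma}

The term $(\ln Z)''$ contains all the long-range correlations, and it may be large at a transition. However, it is a total derivative, so only its integral matters.

\emph{Proof of Theorem \ref{ladder}.} Lemma \ref{paths} gives $\chi\le\frac12\sum_\ell\ell^34^{-\ell}=22/27$. A graph that is not good contains a contact path with $\ell_0$ edges, so
\begin{equation}
1-g\le\epsilon_N\equiv\tfrac12N4^{-\ell_0}.
\end{equation}
For large $N$, $\epsilon_N\le1/20$, and hence $\chi/g\le1$. Integrating Eq.~(\ref{second}), and using Eq.~(\ref{first}) at both ends with $\kappa\ge1$, gives
\begin{equation}\label{intI}
\int_{t_{\min}}^{t_{\max}}I\,dt\le10\kappa^2N(1+\delta).
\end{equation}
By the Cauchy-Schwarz inequality, the thermodynamic length \cite{Crooks} $\Lambda=\int\sqrt I\,dt$ is at most $\kappa\sqrt{10N\delta(1+\delta)}$. Divide the interval into at most $2\Lambda+1$ pieces, each of thermodynamic length at most $1/2$. This gives Eq.~(\ref{nr}).

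Let $t,t'$ be the ends of one piece. Since $\partial_tp_t=p_t(S-\av S)$, one has $\int_Y|p_t-p_{t'}|\le1/2$. Thus $m=\min(p_t,p_{t'})$ has integral at least $3/4$. The acceptance rate is
\[
g(t)g(t')\iint\min[p_t(y)p_{t'}(y'),\,p_t(y')p_{t'}(y)],
\]
and the integrand is at least $m(y)m(y')$. The rate is therefore at least $(19/20)^2(3/4)^2>1/2$. \fin

Since $I$ is the variance of a measured quantity, a preliminary run can be used to place the ensembles. The same quantity gives the equation of state, because $\beta PV/N=(3N)^{-1}\partial_t\ln Q_N$. By Eq.~(\ref{Z}), $S/(3N)$ is an unbiased estimator of $\beta PV/N$ for the system restricted to good graphs. The total free energy of that system differs from the exact one by at most $2\epsilon_Nk_BT$, which is exponentially small in $L$. By Eq.~(\ref{intI}), the variance of a single measurement, averaged over $t$, is $O(1/N)$. No extrapolation to contact is needed.

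The speed of the replicas also depends on the fixed-volume moves. Let $A_k(X)$ be the probability of accepting a swap between ensembles $k$ and $k+1$, given the positions $X$ in all replicas. With the swaps switched off, define
\begin{equation}
\tau_k=\int_0^\infty\Cov[A_k(X_0),A_k(X_s)]\,ds ,
\end{equation}
and let $\tau$ be the mean of the $\tau_k$. Only these observables have to decorrelate. Since the variance of $A_k$ is at most $1/4$, $\tau$ is at most a quarter of the largest fixed-volume relaxation time.

\begin{theorem}\label{cost}
For the ladder of Theorem \ref{ladder}, a round trip costs at most
\begin{equation}
6n_r^2(1+8\tau)=O(N(1+\tau))
\end{equation}
sweeps. The cost is $O(N)$ in each of the following cases:
\begin{enumerate}
\item[(i)] for any $\phi_+$ below close packing, if each sweep is replaced by an independent canonical sample;
\item[(ii)] for $\phi_+<1/24$, with single-sphere trials to uniformly random positions.
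\end{enumerate}
\end{theorem}

Case (i) is the idealization commonly used to compare exchange schemes \cite{Syed}, applied here at fixed volume. Case (ii) involves no idealization.

Affine schemes cannot match this cost. Let $\phi_J$ be the packing fraction at which a configuration first develops a contact under affine compression.

\begin{lemma}\label{tail}
In the canonical ensemble, for every $N\ge2$, every feasible $\phi$, and every $u\ge0$,
\begin{equation}
\Pr(\phi_J\ge\phi+u)\le e^{-Nu/4}.
\end{equation}
\end{lemma}

\begin{theorem}\label{lower}
Every affine scheme needs at least
\begin{equation}
N^2(\phi_+-\phi_-)^2/256
\end{equation}
volume trials per round trip.
\end{theorem}

The scheme of Ref.~\cite{Odriozola09} therefore needs at least of order $N^2$ sweeps. This cannot be repaired by adding replicas, tuning the pressures, using non-reversible swaps, or improving the fixed-volume moves. The reason is that a pressure swap only relabels two replicas and changes neither volume. In both cases of Theorem \ref{cost}, the new scheme is faster by a factor of order $N$ or more.

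Fixed densities alone would not help. By Lemma \ref{tail}, an affine swap between $\phi$ and $\phi+u$ has acceptance rate at most $e^{-Nu/4}$. An acceptance rate of $1/2$ would then require of order $N$ replicas.

One could instead keep the pressure ladder and use Almarza's move as its volume trial. This leaves a second obstacle in place.

\begin{proposition}\label{barrier}
Let $J$ be an interval of volumes lying between those of $\phi_+$ and $\phi_-$. Suppose that on $J$ the graph of $\ln Q_N(V)$ lies at least $B$ below its chord over some interval $[V_1,V_2]\supset J$. Consider isobaric ensembles with pressures at most $P_{\max}$, in which volumes change only through volume trials, of any kind, with steps shorter than $|J|$. Then a round trip needs at least $e^B/(\beta P_{\max}|J|)$ volume trials.
\end{proposition}

\emph{Proof.} The volume has density $\varrho(V)\propto Q_N(V)e^{-\beta PV}$. As $Q_N$ is nondecreasing, $1\ge\int_V^\infty\varrho\ge\varrho(V)/(\beta P)$. Since $\ln\varrho-\ln Q_N$ is linear in $V$, on $J$ one has
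\[
\varrho\le e^{-B}\max[\varrho(V_1),\varrho(V_2)]\le\beta Pe^{-B}.
\]
A stationary trial thus ends in $J$ with probability at most $\beta P_{\max}|J|e^{-B}$. Every round trip contains such a trial. \fin

At a first order transition, $B$ is an interfacial free energy, expected to grow as $N^{2/3}$. This growth has not been proved for HS, but the gap between the fluid and solid peaks of the density histograms already deepens from $N=32$ to $108$ \cite{Odriozola09}. Theorem \ref{ladder} and case (i) of Theorem \ref{cost} hold whatever the value of $B$.

\section{Conclusions}\label{conclusions}

Cluster dilations connect HS ensembles across any density interval below close packing with $O(\sqrt N)$ replicas. Every replica remains a HS system and contributes a point to the equation of state. When $\tau$ is bounded, the cost of a round trip drops from at least order $N^2$ sweeps, for the extension in pressure, to order $N$.

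The results have three limits. First, $\tau$ is not bounded here for realistic moves at high density, and it can be large where phases coexist. Second, the proved constant in Eq.~(\ref{nr}) is proportional to the activity, which is about $10^7$ at freezing. At such densities the theorem fixes the dependence on $N$ but is not a practical estimate. The activity enters only through Lemma \ref{paths}: for any $a\le1$ with $g\ge19/20$, the same proof gives $n_r=O(a^{-1}\sqrt{N(1+\max\chi)})$, and both $g$ and $\chi$ can be measured. Third, no simulations were performed, so no new coexistence data are reported.

\section{Appendix- Proof Details}\label{appendix}

\emph{Proof of Lemma \ref{paths}.} The first step is to show that, for large $V$,
\begin{equation}\label{ratio}
Q_{n-1}/Q_n\le z\qquad\text{for all }1\le n\le\rho_+V .
\end{equation}
These $Q_n$ are positive because $f(\rho_+)$ is finite. Let $F$ be the volume available to an extra sphere among $n-1$ others, and let $b=4\pi/3$. Then $v_n\equiv nQ_n/Q_{n-1}=\av F\ge V-bn$. Inserting two spheres gives
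\[
v_nv_{n+1}\ge\av{F(F-b)}\ge v_n(v_n-b).
\]
Hence $v_{n+1}\ge v_n-b$, which is Ginibre's inequality \cite{Ginibre}.

Suppose Eq.~(\ref{ratio}) fails along a sequence with $V\to\infty$ and $n/V\to\rho\le\rho_+$. If $\rho=0$, then $n/v_n\to0$, a contradiction. Otherwise fix $0<\eta<\rho$ and let $m=\lfloor\eta V\rfloor$. Concavity gives $f(\rho)-f(\rho-\eta)\ge-\mu\eta$, so
\[
\prod_{j=n-m+1}^n\frac{v_j}{j}=\frac{Q_n}{Q_{n-m}}\ge e^{-\mu m-o(V)} .
\]
Some $j$ in this range thus has $v_j\ge(n-m)e^{-\mu-o(1)}$. Since $v_n\ge v_j-bm$,
\[
\liminf v_n/n\ge(1-\eta/\rho)e^{-\mu}-b\eta/\rho .
\]
For small $\eta$ this exceeds $e^{-\mu}/2$, again a contradiction. This proves Eq.~(\ref{ratio}).

There are $N!/(N-\ell-1)!$ ordered choices of $\ell+1$ spheres. For each choice, drop all constraints on the last $\ell$ of them, except that each must lie in the shell $1\le r<1+a$ around its predecessor. The shell has volume $\omega\le4\pi a(1+a)^2$, so $z\omega\le1/4$. The mean number of oriented paths is therefore at most
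\[
(N-\ell)\,\omega^\ell\,Q_{N-\ell}/Q_N\le N4^{-\ell}.
\]
Each path has two orientations. \fin

\emph{Proof of Lemma \ref{fisher}.} In Eq.~(\ref{W}), only $e^{3tn_c}$ and the factors $w(r_e)$ between different clusters depend on $t$. For $L>2(1+a)$, each such factor is the product of $w(|R|)$ over the periodic images
\[
R=e^t(s_C-s_{C'}+\mathbf n)+\xi_i-\xi_j,\qquad\mathbf n\in\mathbb Z^3 ,
\]
of which at most one is shorter than $1+a$. The function $w(|R|)$ has a Lipschitz gradient. Hence $\dot W$ is Lipschitz in $t$, uniformly on $Y$, which has finite measure. It follows that $Z'=\int\dot W$ is Lipschitz, and that $Z''=\int\ddot W$ for almost every $t$.

Where $W=0$, also $\dot W=0$, because $W\ge0$. A Lipschitz function has zero derivative almost everywhere on its zero set, so $\ddot W=0$ almost everywhere there. Where $W>0$, $\dot W=WS$ and $\ddot W=W(S^2+\dot S)$. Therefore
\begin{equation}\label{ident}
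(\ln Z)'=\av S,\qquad I=(\ln Z)''-\av{\dot S}.
\end{equation}

For $1<r<1+a$, Eq.~(\ref{w}) gives $0\le w'\le\kappa$ and $w'^2/w-w''=2\kappa^2$. Let $W^e$ be $W$ with the factor $w(r_e)$ omitted. With the sums restricted as in Eq.~(\ref{S}),
\begin{align}
W(S-3n_c)&=\sum_eW^e\,w'\dot r_e,\label{WS}\\
-W\dot S&=\sum_eW^e\,(2\kappa^2\dot r_e^2-w'\ddot r_e).\label{WSdot}
\end{align}
These expressions are bounded, so the averages in Eq.~(\ref{ident}) exist.

Put $U=\dot R=\ddot R=R-\xi_i+\xi_j$ and $\ell_e=1+d_i+d_j$. Then $|\dot r_e|\le|U|\le2\ell_e$. Also,
\[
\ddot r_e=\dot r_e+(|U|^2-\dot r_e^2)/r_e\ge\dot r_e .
\]
The terms of Eq.~(\ref{WS}) are thus at most $2\kappa\ell_e^2W^e$ in absolute value, and those of Eq.~(\ref{WSdot}) are at most $10\kappa^2\ell_e^2W^e$. It remains to prove that
\begin{equation}\label{remain}
\sum_e\int W^e\,\ell_e^2\,dy\le N!\,Q_N\,N\chi=ZN\chi/g ,
\end{equation}
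where each integral is over the $y$ for which $e$ joins two clusters and $1<r_e<1+a$.

Fix $e=ij$ and return to the variables $(x,G)$. On this domain, $W^e\,dy$ is Lebesgue measure on non-overlapping $x$, times the law of independent bonds on all pairs other than $e$. Join the shortest paths from $i$ and $j$ to their roots through the pair $e$. The two clusters are distinct, so the result is a contact path with $\ell_e$ edges that contains $e$. Hence $\ell_e^2\le\sum_{\gamma\ni e}|\gamma|^2$. This bound depends only on $x$, and the bond probabilities sum to at most one. Summing over $e$ counts each path $|\gamma|$ times, which gives Eq.~(\ref{remain}). \fin

\emph{Proof of Theorem \ref{cost}.} The argument is a standard capacity estimate \cite{Metzner}. Tag one replica. The pair $(X,k)$, formed by all positions and the ensemble of the tag, is a reversible jump process with some generator $\mathcal L$. In its stationary law $k$ is uniform and independent of $X$.

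Let $h_k(X)$ be the probability that the tag reaches ensemble $n_r$ before ensemble $1$. Then $h_1=0$, $h_{n_r}=1$, and $\mathcal Lh=0$ in between. The round trip rate of the tag is
\[
\av{1_{\{k=1\}}\mathcal Lh}=\av{(1-h)\mathcal Lh}=-\av{h\mathcal Lh}.
\]
Let $c_k(dX,dX')$ be the stationary flux of accepted swaps between ensembles $k$ and $k+1$. It is symmetric, its marginals have density $A_k$ with respect to the stationary law, and its mass is $\alpha_k=\av{A_k}\ge1/2$. Define
\[
D_k=\int[h_{k+1}(X')-h_k(X)]^2\,dc_k ,
\]
and let $E_k$ be the Dirichlet form of $h_k$ for the fixed-volume moves. Dropping the swaps that do not involve the tag, the total round trip rate of the $n_r$ replicas satisfies
\[
\nu=-n_r\av{h\mathcal Lh}\ge\sum_kD_k+\sum_kE_k .
\]

With $m_k=\av{h_k}$,
\begin{multline*}
\alpha_k(m_{k+1}-m_k)=\int[h_{k+1}(X')-h_k(X)]\,dc_k\\
-\Cov(A_k,h_{k+1})+\Cov(A_k,h_k).
\end{multline*}
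The integral is at most $\sqrt{\alpha_kD_k}$. The Cauchy-Schwarz inequality, in the spectral representation of the fixed-volume generator, gives $\Cov(A_k,h_j)^2\le\tau_kE_j$. Hence
\[
m_{k+1}-m_k\le\sqrt{2D_k}+2\sqrt{\tau_k}\,\big(\sqrt{E_k}+\sqrt{E_{k+1}}\big).
\]
The left sides sum to one. A further use of Cauchy-Schwarz yields $1\le\nu\sum_k(2+16\tau_k)$. The work per unit time is at most $3n_r$ sweeps, which proves the bound.

In case (i) the relaxation time is one, so $\tau\le1/4$. In case (ii), couple two copies by proposing the same sphere and position in both, as in Ref.~\cite{Kannan}. Suppose they differ in $d$ spheres. A differing sphere comes to agree with probability at least $1-(N+d)b/V$. An agreeing one comes to differ with probability at most $2db/V$. The drift of $d$ per sweep is thus at most
\[
-d\,(1-3Nb/V)=-d\,(1-24\phi).
\]
The chain therefore converges uniformly in total variation at rate $1-24\phi$. By reversibility its spectral gap is at least this rate, so $\tau\le1/[4(1-24\phi_+)]$. \fin

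\emph{Proof of Lemma \ref{tail}.} Work on the unit torus. Let $r_i$ be the distance from point $i$ to its nearest neighbor, and put $\zeta_i=\pi Nr_i^3/6$. Then $\phi_J=\min_i\zeta_i$. The balls of radius $r_i/2$ are disjoint, so $\sum_i\zeta_i\le N$. Let $q(\phi)$ be the volume of $\{\phi_J\ge\phi\}$. The probability to be bounded is $q(\phi+u)/q(\phi)$.

Fix all points but $i$. The density of $\zeta_i$ is proportional to the total solid angle in which the spheres of radius $r_i$ around the other points lie inside their own Voronoi cells. The cells are convex, so this density is nonincreasing. The function $\psi(\zeta)=\max(0,1-\zeta/2)$ has unit integral on $[0,\infty)$. For $\phi'=\phi+h$ with $h>0$, it follows that
\[
\int1_{\{\phi\le\zeta_i<\phi'\}}\,dx_i\ge h\int1_{\{\zeta_i\ge\phi'\}}\,\psi(\zeta_i-\phi')\,dx_i .
\]

Integrate this over the positions of the other points whose mutual distances all satisfy $\pi Nr^3/6\ge\phi'$, and sum over $i$. On the left, only configurations with $\phi\le\phi_J<\phi'$ appear. Each appears at most twice, since $i$ must belong to every pair with $\pi Nr^3/6<\phi'$. On the right, the domain is $\{\phi_J\ge\phi'\}$, and there
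\[
\sum_i\psi(\zeta_i-\phi')\ge\sum_i(1-\zeta_i/2)\ge N/2 .
\]
Thus $q(\phi)\ge(1+Nh/4)\,q(\phi+h)$. Iterate $k$ times with $h=u/k$ and let $k\to\infty$. \fin

\emph{Proof of Theorem \ref{lower}.} Let a volume trial take $\phi$ to $\phi'$. By detailed balance the pair $(\phi,\phi')$ is exchangeable, and $\phi'\le\phi_J$. Property (a) and Lemma \ref{tail} then give
\[
\av{(\phi'-\phi)^2}\le2\av{(\phi_J-\phi)^2}\le64/N^2 .
\]

Fix a replica, and let $\lambda$ be its mean rate of volume trials. Let $H$ be the function of its packing fraction that is $0$ below $\phi_-$, $1$ above $\phi_+$, and linear in between. Write $H_s$ for its value at time $s\in[0,T]$, and $\mathcal L_v$ for the generator of the volume trials. Only these trials change $H$, so
\[
M_s=H_s-H_0-\int_0^s(\mathcal L_vH)_{s'}\,ds'
\]
is a martingale, with
\[
\av{M_T^2}\le K\equiv\frac{64\lambda T}{N^2(\phi_+-\phi_-)^2}.
\]
The time-reversed process has the same volume trials, by detailed balance, and its other moves also preserve the volumes. It therefore defines a martingale $\hat M$ with the same bound. The drift terms cancel in the Lyons-Zheng decomposition \cite{Lyons},
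\[
2(H_{s'}-H_s)=(M_{s'}-M_s)-(\hat M_{T-s}-\hat M_{T-s'}).
\]
During each passage between $H=0$ and $H=1$, at least one of the two martingales thus changes by $1$ or more.

Consider the successive stopping times at which $M$ has moved by at least $1/2$ since the previous one. Martingale increments are orthogonal, so their mean number is at most $4K$. Every time interval over which $M$ changes by $1$ or more contains one of them. The same holds for $\hat M$. The mean number of passages is therefore at most $8K$, and that of round trips at most $4K$. Summing over the replicas and dividing by the mean number of volume trials, $\sum\lambda T$, proves the theorem. \fin

\begin{thebibliography}{99}
\bibitem{Geyer} C. J. Geyer, in \emph{Computing Science and Statistics: Proceedings of the 23rd Symposium on the Interface} (1991), p. 156.
\bibitem{Hukushima} K. Hukushima and K. Nemoto, J. Phys. Soc. Jpn. \textbf{65}, 1604 (1996).
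\bibitem{Okabe} T. Okabe, M. Kawata, Y. Okamoto, and M. Mikami, Chem. Phys. Lett. \textbf{335}, 435 (2001).
\bibitem{Syed} S. Syed, A. Bouchard-C\^ot\'e, G. Deligiannidis, and A. Doucet, J. R. Stat. Soc. B \textbf{84}, 321 (2022); arXiv:1905.02939.
\bibitem{Odriozola09} G. Odriozola, J. Chem. Phys. \textbf{131}, 144107 (2009); arXiv:1010.2923.
\bibitem{Odriozola11} G. Odriozola and L. Berthier, J. Chem. Phys. \textbf{134}, 054504 (2011); arXiv:1010.5607.
\bibitem{Odriozola12} G. Odriozola, J. Chem. Phys. \textbf{136}, 134505 (2012); arXiv:1202.0505.
\bibitem{Callaham} J. Callaham and J. Machta, Phys. Rev. E \textbf{95}, 063315 (2017); arXiv:1701.00263.
\bibitem{Schultz} A. J. Schultz and D. A. Kofke, Phys. Rev. E \textbf{84}, 046712 (2011).
\bibitem{Almarza} N. G. Almarza, J. Chem. Phys. \textbf{130}, 184106 (2009).
\bibitem{Kannan} R. Kannan, M. W. Mahoney, and R. Montenegro, in \emph{Algorithms and Computation (ISAAC 2003)}, Lect. Notes Comput. Sci. \textbf{2906}, 663 (2003).
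\bibitem{Goebel} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins, and L. Schiller, arXiv:2606.28009 (2026).
\bibitem{SW} R. H. Swendsen and J.-S. Wang, Phys. Rev. Lett. \textbf{58}, 86 (1987).
\bibitem{Ballard} A. J. Ballard and C. Jarzynski, Proc. Natl. Acad. Sci. USA \textbf{106}, 12224 (2009).
\bibitem{Tawn} N. G. Tawn and G. O. Roberts, arXiv:1808.10415 (2018).
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969), Chap. 3.
\bibitem{Fisher} M. E. Fisher and J. L. Lebowitz, Commun. Math. Phys. \textbf{19}, 251 (1970).
\bibitem{Crooks} G. E. Crooks, Phys. Rev. Lett. \textbf{99}, 100602 (2007).
\bibitem{Ginibre} J. Ginibre, Phys. Lett. A \textbf{24}, 223 (1967).
\bibitem{Metzner} P. Metzner, C. Sch\"utte, and E. Vanden-Eijnden, Multiscale Model. Simul. \textbf{7}, 1192 (2009).
\bibitem{Lyons} T. J. Lyons and W. Zheng, Ast\'erisque \textbf{157--158}, 249 (1988).
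\end{thebibliography}

\end{document}
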